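# Parabolic equations in weighted mixed-norm spaces without small mean oscillation of the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved $L_q(L_p)$-solvability for parabolic equations with $VMO_x$ leading coefficients. Later work covers all $p,q\in(1,\infty)$, Muckenhoupt weights, and coefficients with small mean oscillation in only some of the variables. We replace small mean oscillation by a strictly weaker Carleson measure condition on certain derivatives of the space-time mollifications of the coefficients. It admits coefficients whose mean oscillation does not vanish in any spatial direction. We treat both non-divergence and divergence form, and show that the exponent 2 in the condition cannot be increased.

## 1. Introduction

### 1.1. Setting

We consider
$$
Lu=a^0u_t-a^{ij}D_{ij}u+b^iD_iu+cu,\qquad
\mathcal Lu=u_t-D_i(a^{ij}D_ju+\hat b^iu)+b^iD_iu+cu .
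$$
The coefficients are real and measurable on $\mathbb R^{1+d}$, with $|b|,|\hat b|,|c|\le K_0$ and
$$
\kappa\le a^0\le\kappa^{-1},\qquad a\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |a\xi|\le\kappa^{-1}|\xi| . \tag{1.1}
$$
For $L$ we take $a$ symmetric and put $\mathbf a=(a^0,a)$. We write $L_0,\mathcal L_0$ for the principal parts and $\nabla^2u=(u_t,D^2u)$.

Let $p,q\in(1,\infty)$ and $[w_1]_{A_p(\mathbb R^d)},[w_2]_{A_q(\mathbb R)}\le K_0$. The space $X$ has the norm
$$
\|f\|_X=\Big(\int\Big(\int|f(t,x)|^pw_1(x)\,dx\Big)^{q/p}w_2(t)\,dt\Big)^{1/q},
$$
and $X_T$ is its restriction to $(0,T)\times\mathbb R^d$. Put
$$
W(X)=\{u:u,Du,\nabla^2u\in X\},\qquad \mathcal H(X)=\{u:u,Du\in X,\ u_t\in\operatorname{div}X+X\}.
$$
The spaces $\mathring W_T$ and $\mathring{\mathcal H}_T$ consist of the restrictions to $(0,T)\times\mathbb R^d$ of those elements that vanish for $t<0$.

For $z=(t,x)$ let $|z|=\max(|t|^{1/2},|x_1|,\dots,|x_d|)$, and let $\nu=d+2$. A *box* is a set $Q_r(z)=\{z':|z'-z|<r\}$. Its radius is *dyadic* if $r\in2^{\mathbb Z}$, and $4Q$ is the concentric box of four times the radius. We write $\langle F\rangle_{s,Q}=(|Q|^{-1}\int_Q|F|^s)^{1/s}$.

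### 1.2. Known results

- Krylov [K1] proved unweighted solvability for $a\in VMO_x$ and $a^0=1$, with the restriction $q\ge p$ for $L$.
- Kim and Krylov [KK] allowed coefficients that are merely measurable in one space variable. The direction of this variable may depend on the box [K2, D2, DK1].
- Dong [D1] treated $L$ with *hierarchically* partially BMO coefficients. Here $a^{ij}$ has small mean oscillation in the variables $x_k$, $k\ge\max(i,j)$. Alternatively, $a^{11}$ may be measurable in $x_1$ instead of $t$.
- Dong and Kim [DK2] obtained all $p,q\in(1,\infty)$ and Muckenhoupt weights, for $BMO_x$ and partially BMO coefficients.

See [D3] for a survey. Some hypothesis is necessary for every $p=q\neq2$, even when $d=1$ (Krylov [K3], Dong and Li [DL]).

All the positive results listed assume that, on each small box, the coefficients are close *in mean* to functions of fewer variables. We remove this requirement.

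### 1.3. The new condition

For a kernel $K$ put $K_j(t,x)=2^{j\nu}K(4^jt,2^jx)$. Let $\Gamma=\pi^{-(d+1)/2}e^{-t^2-|x|^2}$. For a variable $y\in\{t,x_1,\dots,x_d\}$, let $e_y=2$ if $y=t$ and $e_y=1$ otherwise. For bounded $g$ define
$$
\Theta_j^yg=2^{-je_y}\partial_y(\Gamma_j*g)=(\partial_y\Gamma)_j*g,
$$
$$
[g]_{y,R}^2=\sup_{z}\ \sup_{2^{-k}\le R}\Big\langle\sum_{j\ge k}|\Theta_j^yg|^2\Big\rangle_{1,Q_{2^{-k}}(z)} .
$$
The function $g$ is averaged in *all* variables before its dependence on $y$ is measured. The seminorm therefore benefits from cancellation in the other variables, which mean oscillation does not.

**Condition $C(\delta,R)$.** For some $m\in\{0,\dots,d\}$, with the variables ordered as
$$
x_1\prec\dots\prec x_m\prec t\prec x_{m+1}\prec\dots\prec x_d,
$$
we have $[a^0]_{y,R}\le\delta$ for all $y\succeq t$, and $[a^{ij}]_{y,R}\le\delta$ for all $y\succeq x_{\max(i,j)}$.

In the basic case $a^0=1$, $m=0$, this says
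$$
[a^{ij}]_{x_k,R}\le\delta\qquad\text{for }k\ge\max(i,j).
$$
We can also let the coordinates depend on the box.

**Condition $H(\delta,R)$.** For each box $Q$ of dyadic radius $r\le R$ there is $\bar{\mathbf a}$ satisfying (1.1) and $\langle\mathbf a-\bar{\mathbf a}\rangle_{1,Q}\le\delta$ such that, after an orthogonal change of the $x$-variables, one of the following holds:

1. $\bar{\mathbf a}$ satisfies $C(\delta,r)$;
2. $\bar a^0=1$, $\bar a^{11}=\bar a^{11}(x_1)$, and $\bar a^{ij}=\bar a^{ij}(t,x_1,\dots,x_{k-1})$ for $k=\max(i,j)\ge2$.

Taking $\bar{\mathbf a}=\mathbf a$ shows that $C(\delta,R)$ implies $H(\delta,R)$.

### 1.4. Results

**Theorem 1.** *There is $\delta=\delta(d,\kappa,p,q,K_0)>0$ with the following property. Suppose that $H(\delta,R)$ holds for some $R\in(0,1]$. Then for every $T<\infty$ and $f\in X_T$ there is a unique $u\in\mathring W_T$ with $Lu=f$, and*
$$
\|u\|_{X_T}+\|Du\|_{X_T}+\|\nabla^2u\|_{X_T}\le N(d,\kappa,p,q,K_0,R,T)\,\|f\|_{X_T}.
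$$

Call a family $\mathcal M$ of matrix fields satisfying (1.1) *regular* if for each $s<\infty$ there is $N_s$ such that
$$
\langle Dh\rangle_{s,Q_{r/2}(z)}\le N_s\langle Dh\rangle_{2,Q_r(z)}
$$
whenever $\bar a\in\mathcal M$, $r\le1$, and $h$ is a weak solution in $Q_r(z)$ of $h_t=\operatorname{div}(\bar aDh)$ or of the adjoint equation. Examples are the empty family and the layered model coefficients of [DK1].

**Theorem 2.** *Let $\mathcal M$ be regular and put $a^{(j)}=\Gamma_j*a$. There is $\delta=\delta(d,\kappa,p,q,K_0,\mathcal M)>0$ with the following property. Suppose that every box $Q$ of radius $2^{-k}\le R\le1$ satisfies*
$$
\Big\langle4^{-k}|Da^{(k)}|^2+\sum_{j\ge k}4^{-j}\big(|\operatorname{div}a^{(j)}|^2+|\operatorname{div}(a^{(j)})^{\mathsf T}|^2\big)\Big\rangle_{1,Q}\le\delta^2 \tag{1.2}
$$
*or*
$$
\langle a-\bar a\rangle_{1,Q}\le\delta\quad\text{for some }\bar a\in\mathcal M. \tag{1.3}
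$$
*Then for $T<\infty$ and $f^i,g\in X_T$ there is a unique $u\in\mathring{\mathcal H}_T$ with $\mathcal Lu=\operatorname{div}f+g$, and*
$$
\|u\|_{X_T}+\|Du\|_{X_T}\le N(\|f\|_{X_T}+\|g\|_{X_T}).
$$
*Here $N$ depends only on $R$, $T$ and the parameters of $\delta$.*

In particular, (1.2) holds when all the $[a^{ij}]_{x_k,R}$ are small.

**Theorem 3.** *Let $d=1$ and $p>2$. There is $\kappa=\kappa(p)$ such that, for all $\delta,N>0$, there are a smooth $a$ with $\kappa\le a\le\kappa^{-1}$ and $u\in C_c^\infty((0,3)\times\mathbb R)$ satisfying*
$$
\sup_{j\ge0}\big(\|\Theta_j^ta\|_\infty+\|\Theta_j^xa\|_\infty\big)\le\delta,\qquad \|u_{xx}\|_{L_p}>N\|u_t-au_{xx}\|_{L_p}.
$$
*Consequently, Theorem 1 becomes false if the exponent 2 in the definition of $[\,\cdot\,]_{y,R}$ is replaced by any larger exponent.*

For scalar second-order equations in the whole space, Theorems 1 and 2 strictly enlarge the coefficient classes of [K1], [D1] and [DK2], as Section 2 shows. We do not treat systems, boundaries, unbounded lower-order terms or, for $L$, curvilinear local coordinates.

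## 2. Comparison and examples

Let $K$ be a Schwartz kernel of mean zero, $r=2^{-k}$ and $A\ge2$. Then
$$
\Big\langle\sum_{j\ge k}|K_j*g|^2\Big\rangle_{1,Q_r(z)}\le C\big(A^\nu\langle g\rangle_{2,Q_{Ar}(z)}^2+A^{-2}\|g\|_\infty^2\big). \tag{2.1}
$$
Indeed, apply Plancherel's theorem to $g1_{Q_{Ar}(z)}$. On $Q_r(z)$, the rest of $g$ contributes at most $C\|g\|_\infty(2^jAr)^{-1}$ to $K_j*g$. In particular, $[g]_{y,R}\le C\|g\|_\infty$ for every bounded $g$.

**Small mean oscillation implies our condition.** Suppose that on every box of radius at most $R$, the function $g$ is within mean distance $\eta$ of a function independent of $y$. We may truncate that function at $\pm\|g\|_\infty$. Subtracting it does not change $\Theta_j^yg$, so (2.1) gives
$$
[g]_{y,R/A}^2\le C\big(A^\nu\eta\|g\|_\infty+A^{-2}\|g\|_\infty^2\big).
$$
This is small when $A$ is large and $\eta$ is small. Hence the $VMO_x$, partially BMO and hierarchical hypotheses imply $C(\delta,R')$ with $m=0$, for some $R'>0$. When $a^{11}$ is measurable in $x_1$, divide the equation by $a^{11}$ and take $m=1$.

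**The converse fails.** Let $v\in\{t,x_1\}$, and let $0\ne\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$. Put
$$
r_l=2^{-l-2},\qquad x^{(l)}=(2^{-l},0,\dots,0),\qquad \lambda_l=(4^l/r_l)^{e_v},
$$
$$
g=\sum_{l\ge1}g_l,\qquad g_l=\chi\big((x-x^{(l)})/r_l\big)\sin(\lambda_lv).
$$
The balls $B_{r_l}(x^{(l)})$ are disjoint.

Let $y\ne v$ be a space variable. After rescaling $r_l$ to 1,
$$
\|\Theta_j^yg_l\|_\infty\le C\min(2^{-j},2^j4^{-l}),\qquad j\in\mathbb Z.
$$
The first bound comes from putting $\partial_y$ on $\chi$, and the second from one integration by parts in $v$. Thus $[g_l]_{y,R}\le C2^{-l}$ for all $R$. Finite sums of the $g_l$ are Lipschitz, so
$$
[g]_{y,R}\to0\qquad\text{as }R\to0 .
$$

Now let $\bar g$ be constant along some spatial unit vector $e$. Compare points of $B_{r_l/4}(x^{(l)})$ with their translates by $r_le/2$, at which $g=0$. For large $l$, this shows that the mean of $|g-\bar g|$ over $(0,r_l^2)\times B_{r_l}(x^{(l)})$ is at least a constant $c>0$ independent of $l,e,\bar g$.

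We obtain two examples whose mean oscillation does not vanish in any spatial direction.

- With $v=t$, the matrix $a=(2+g)I$ satisfies the hypotheses of both theorems for all $p,q$ and all weights. For almost every $t$, $a(t,\cdot)\notin VMO$.
- With $v=x_1$ and $d\ge2$, the time-independent matrix $a=\operatorname{diag}(1,\dots,1,2+g)$ satisfies the hypothesis of Theorem 1 for all $p,q$ and all weights.

## 3. Tools

Let $M$ be the uncentred maximal operator over boxes, and $M_sF=(M|F|^s)^{1/s}$. Let $M^*$ be the maximal operator over all axis-parallel rectangles. The corresponding weight classes are $A_p$ and $A_p^*\subset A_p$. We write $\|F\|_w$ for the $L_2(w)$ norm.

We use standard weighted theory [GR, St]: maximal inequalities, reverse Hölder and $A_\infty$ properties, and Littlewood–Paley inequalities. The operator $M$ is bounded on $X$ and on its dual $X'$ [DK2, Section 2]. In particular, cut-offs and mollifications converge in $X$.

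Unless indicated otherwise, constants depend only on $d$, $\kappa$, the exponents and the bounds for the weights. A *cell of generation $j$* is a standard dyadic rectangle of size $4^{-j}\times2^{-j}\times\dots\times2^{-j}$.

### 3.1. Two real-variable lemmas

The first is Rubio de Francia's extrapolation argument.

**Lemma 1.** *Let $\Lambda=4\|M\|_{X\to X}\|M\|_{X'\to X'}$. If $\|F\|_w\le N\|G\|_w$ whenever $[w]_{A_2}\le\Lambda$, then $\|F\|_X\le4N\|G\|_X$. The same holds with $L_p,M^*,A_2^*$ in place of $X,M,A_2$.*

*Proof.* We may assume $0\ne G\in X$. Let $0\ne h\in X'$. Put $\mathcal RG=\sum_{l\ge0}(2\|M\|_{X\to X})^{-l}M^l|G|$, and define $\mathcal R'h$ likewise in $X'$. These are $A_1$ weights, and $w=\mathcal R'h/\mathcal RG$ has $[w]_{A_2}\le\Lambda$. Therefore
$$
\int|Fh|\le\|F\|_w\Big(\int\mathcal RG\,\mathcal R'h\Big)^{1/2}\le N\int\mathcal RG\,\mathcal R'h\le4N\|G\|_X\|h\|_{X'}.\qquad\square
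$$

The second is a version of the argument of Caffarelli–Peral [CP] and Shen [Sh].

**Lemma 2.** *Let $1\le s<p<\infty$ and $\Lambda\ge1$. There is $p_1>p$, and for each $N$ there are $\varepsilon,C>0$, with the following property. Let $0\le F\in L_s$ and $G\ge0$. Suppose that on each box $Q$ of dyadic radius we have $F\le F'+F''$, where*
$$
\langle F'\rangle_{s,Q}\le\varepsilon\langle F\rangle_{s,4Q}+N\langle G\rangle_{s,4Q},\qquad
\langle F''\rangle_{p_1,Q}\le N\langle F+G\rangle_{s,4Q}.
$$
*Then $\|F\|_{L_p(w)}\le C\|G\|_{L_p(w)}$ whenever $[w]_{A_{p/s}}\le\Lambda$. If $F\in L_p(w)$ is known in advance, $\langle F'\rangle_{s,Q}$ may be replaced by $\langle F'\rangle_{1,Q}$.*

*Proof.* The truncations $\min(w,l)$ have uniformly bounded characteristic, so we may assume that $w$ is bounded. Then $\Omega_\lambda=\{M_sF>\lambda\}$ satisfies $w(\Omega_\lambda)=O(\lambda^{-s})$.

Let $I$ be a maximal cell in $\Omega_\lambda$, of generation $j$. Take $z\notin\Omega_\lambda$ in its parent and put $Q=Q_{2^{2-j}}(z)$. Then $\langle F\rangle_{s,4Q}\le\lambda$. If a box meets $I$ and is not contained in $Q$, its fourfold dilate contains $z$. So for $A>4^\nu$,
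$$
I\cap\Omega_{A\lambda}\subset\{M_s(F1_Q)>A\lambda\}.
$$
If $M_sG\le\varepsilon\lambda$ somewhere in $I$, the weak $(s,s)$ and $(p_1,p_1)$ bounds for $M_s$ give $|I\cap\Omega_{A\lambda}|\le C_N(\varepsilon+A^{-p_1})|I|$. By the $A_\infty$ property,
$$
w(\Omega_{A\lambda})\le C_N(\varepsilon+A^{-p_1})^\theta w(\Omega_\lambda)+w(\{M_sG>\varepsilon\lambda\}),
$$
where $\theta=\theta(d,p/s,\Lambda)\in(0,1]$.

Choose $p_1>p/\theta$, then $A$ large, then $\varepsilon$ small. Multiply by $\lambda^{p-1}$, integrate over $(0,\lambda_1)$, absorb the first term on the right, and let $\lambda_1\to\infty$.

For the last assertion, Chebyshev's inequality gives the same bound with $\{F>A\lambda\}$ on the left. One then absorbs using $\|M_sF\|_{L_p(w)}\le C\|F\|_{L_p(w)}$. $\square$

### 3.2. Littlewood–Paley operators

We need low-frequency projections that preserve ellipticity. Let $0\le f\le1$ be smooth and even, equal to 1 on $[-A-1,A+1]$ and supported in $[-A-2,A+2]$. Put $\vartheta=f*(2A)^{-1}1_{[-A,A]}$. Then $\vartheta=1$ on $[-1,1]$. By Cauchy–Schwarz and Plancherel, $\|\check\vartheta\|_1\le(1+2/A)^{1/2}$.

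Let $S_j$ have the Fourier multiplier $\prod_y\vartheta(2^{-je_y}\zeta_y)$. Its kernel is real, has integral one, and has a small negative part when $A$ is large. Fix $A=A(d,\kappa)$ so that $S_j\mathbf a$ satisfies (1.1) with $3\kappa/4$.

We measure frequencies in the parabolic metric too. The multiplier of $S_j$ equals 1 for $|\zeta|\le2^j$ and vanishes for $|\zeta|\ge2^{j+h_0}$, for some integer $h_0$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. For $w\in A_2$,
$$
\|F\|_w^2\simeq\sum_{j\ge0}\|\Delta_jF\|_w^2 .
$$
Since $\hat\Gamma$ has no zeros, each of $S_jg$ and $\Delta_jg$ can be written as
$$
K_j*\Gamma_j*g, \tag{3.1}
$$
where $K$ is one of two fixed Schwartz kernels.

Put $\omega(z)=(1+|z|)^{-2\nu}$ and $P_jF=\omega_j*|F|$. For Schwartz $K$ we have $|K_j*F|\le CP_jF\le CMF$.

A sequence $(b_j)_{j\ge0}$ is *$B$-Carleson* if $\langle\sum_{j\ge k}|b_j|^2\rangle_{1,Q_{2^{-k}}(z)}\le B^2$ for all $k\ge0$ and all $z$.

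**Lemma 3.** *Let $(b_j)$ be $B$-Carleson and $\beta_j=(P_j|b_j|^2)^{1/2}$. Then $\beta_j\le CB$, and*
$$
|K_j*b_j|(z')\le C_K(1+2^j|z'-z|)^\nu\beta_j(z)
$$
*for Schwartz $K$. For $w\in A_2$,*
$$
\sum_j\|\beta_jP_jF\|_w^2\le CB^2\|F\|_w^2 .
$$

*Proof.* The pointwise bounds follow from Cauchy–Schwarz and the form of $\omega$.

If $Q=Q_{2^{-k}}(z)$ and $j\ge k$, then $\omega_j*1_Q(z')\le C(1+2^k|z'-z|)^{-2\nu}$. Hence $(\beta_j)$ is $CB$-Carleson. On a cell $I$ of generation $j$ the values of $\beta_j$ are comparable. So the numbers $\alpha_I=|I|\sup_I\beta_j^2$ satisfy $\sum_{I\subset I_0}\alpha_I\le CB^2|I_0|$ for all cells $I_0$.

The reverse Hölder inequality for $w^{-1}$ gives $s<2$ such that
$$
\langle F\rangle_{1,Q}\langle w\rangle_{1,Q}^{1/2}\le C\langle Fw^{1/2}\rangle_{s,Q}
$$
for all boxes. Apply this to the boxes of radius $2^{l-j}$ around $I$:
$$
\langle w\rangle_{1,I}^{1/2}\sup_IP_jF\le C\sum_{l\ge0}2^{-l\nu/2}\inf_IM_s(Fw^{1/2}).
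$$
By the dyadic Carleson lemma, the sum to be estimated is at most
$$
C\sum_I\alpha_I\inf_IM_s(Fw^{1/2})^2\le CB^2\int M_s(Fw^{1/2})^2\le CB^2\|F\|_w^2.\qquad\square
$$

Fix $\mu\in(0,1)$, to be specified in Lemma 6. A *molecule* is a function $\varphi$ with $\int\varphi=0$ and
$$
|\varphi(z)|\le(1+|z|)^{-4\nu},\qquad|\varphi(z+z')-\varphi(z)|\le|z'|^\mu(1+|z|)^{-4\nu}\quad(|z'|\le1).
$$
Define
$$
\mathcal G_kF=\sum_{i\ge0}2^{-\mu|i-k|}M(\Delta_iF).
$$
Young's inequality for sequences gives $\sum_{k\ge0}\|\mathcal G_kF\|_w^2\le C\|F\|_w^2$.

**Lemma 4.** *For every molecule $\varphi$, $F\in L_2$ and $k\ge0$, we have $|\int F\,\varphi_k(\cdot-z)|\le C\mathcal G_kF(z)$.*

*Proof.* Write $\Delta_iF=K_i*\Delta_iF$, where $K$ is even and Schwartz, and has mean zero when $i\ge1$. It suffices to show
$$
|K_i*\varphi_k|\le C2^{-\mu|i-k|}\omega_{\min(i,k)} .
$$
For $i>k$, use $\int K=0$ and
$$
|\varphi_k(z-z')-\varphi_k(z)|\le C(2^k|z'|)^\mu(1+2^k|z'|)^{2\nu}\omega_k(z).
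$$
For $i\le k$, use $\int\varphi=0$ and
$$
|K_i(z-z')-K_i(z)|\le C2^{i-k}(1+2^k|z'|)^{2\nu+1}\omega_i(z).\qquad\square
$$

## 4. The main estimate

Write $L_0=\sum_\gamma a^\gamma\partial^\gamma$, where $\partial^\gamma$ runs over $\partial_t$ and the $-D_{ij}$. Let $\ell(\gamma)$ be the last variable, in the order $\prec$, that occurs in $\partial^\gamma$. Condition $C(\delta,1)$ says that $[a^\gamma]_{y,1}\le\delta$ for $y\succeq\ell(\gamma)$.

At each point and each scale $2^{-k}$, we test the equation with a solution of a frozen adjoint equation. The frozen coefficients are built from $S_{k+n}\mathbf a$, with $n$ large. The remainder $\mathbf a-S_{k+n}\mathbf a$ need not be small in mean. The next lemma shows that its effect is nevertheless small. The proof uses Bony's decomposition [B].

**Lemma 5.** *Let $|g|\le\kappa^{-1}$, $[g]_{y,1}\le\delta$, $v\in C_c^\infty$ and $w\in A_2$. Put*
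$$
E_J=(g-S_Jg)\,\partial_yv,\qquad\mathcal N_v^2=\sum_j4^{je_y}\|\Delta_jv\|_w^2 .
$$
*Then for $n\ge h_1:=h_0+2$,*
$$
\Big(\sum_{k\ge0}\|\mathcal G_kE_{k+n}\|_w^2\Big)^{1/2}\le C(2^{-\mu n/2}+n\delta)\,\mathcal N_v .
$$

*Proof.* Let $V=\partial_yv$ and, for $j>h_1$, let $v_j=(S_{j+h_1-1}-S_{j-h_1})v$. Then
$$
\|V\|_w^2+\sum_j4^{je_y}\|v_j\|_w^2\le C\mathcal N_v^2.
$$
For $J\ge h_1$, the products $(S_jg-S_Jg)S_{j+h_1}V$ tend to $E_J$ in $L_2(w)$ as $j\to\infty$. Telescoping gives
$$
E_J=\sum_{j>J}(A_{J,j}+B_j-H_j),
$$
where
$$
A_{J,j}=(S_jg-S_Jg)\Delta_{j+h_1}V+\Delta_jg\,S_{j-h_1}V,\qquad B_j=\partial_y(\Delta_jg\,v_j),\qquad H_j=(\partial_y\Delta_jg)\,v_j .
$$
All these terms have spectrum in $|\zeta|\le2^{j+2h_1}$. The spectrum of $A_{J,j}$ also lies in $|\zeta|\ge2^{j-2}$.

We claim that, for each $l\in\mathbb Z$,
$$
\Big(\sum_{J\ge\max(h_1,l)}\|\Delta_{J-l}E_J\|_w^2\Big)^{1/2}\le C\big(2^{-l_+}+(1+l_+)\delta\big)\mathcal N_v . \tag{4.1}
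$$

*The $A$-terms.* We have $|A_{J,j}|\le C|\Delta_{j+h_1}V|+C|\Delta_jg|P_jV$. By (2.1) and Lemma 3, the squared norms of these majorants sum to at most $C\mathcal N_v^2$. Moreover, $\Delta_{J-l}A_{J,j}=0$ unless $|J-l-j|\le C$. Since $j>J$, this forces $l\le C$.

*The $B$-terms.* We have $\Delta_iB_j=0$ for $i>j+C$. Otherwise
$$
|\Delta_iB_j|\le C2^{ie_y}Mv_j\le C2^{i-j}M(2^{je_y}v_j).
$$
Young's inequality bounds their contribution by $C2^{-l_+}\mathcal N_v$.

*The $H$-terms.* Apply Lemma 3 to the $\delta$-Carleson sequence $\Theta_j^yg$. By (3.1), $|H_j|\le C\beta_j2^{je_y}|v_j|$. Hence $\sum_j\|H_j\|_w^2\le C\delta^2\mathcal N_v^2$.

For $G\in C_c^\infty$ we have $\int H_jG=\int H_jS_{j+2h_1}G$. Lemma 3 with the weight $w^{-1}$ gives
$$
\sum_j\Big|\int H_jG\Big|\le C\mathcal N_v\Big(\sum_j\|\beta_jP_jG\|_{w^{-1}}^2\Big)^{1/2}\le C\delta\mathcal N_v\|G\|_{w^{-1}} .
$$
So $H=\sum_{j>h_1}H_j$ satisfies $\|H\|_w\le C\delta\mathcal N_v$. Finally,
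$$
\Delta_{J-l}\sum_{j>J}H_j=\Delta_{J-l}H-\sum_{h_1<j\le J}\Delta_{J-l}H_j ,
$$
and only the indices $J-l-C\le j\le J$ contribute to the last sum. This proves (4.1).

Multiply (4.1) by $2^{-\mu|n-l|}$ and sum over $l$ to finish the proof. $\square$

Call $\bar{\mathbf a}$ a *model* if it is smooth with bounded derivatives, satisfies (1.1) with $\kappa/2$, and each $\bar a^\gamma$ is independent of all variables $\succeq\ell(\gamma)$. Write $\bar L=\sum_\gamma\bar a^\gamma\partial^\gamma$. As in [D1], such an operator also has divergence form.

**Lemma 6.** *There are $\mu\in(0,1)$, $C$ and, for each variable $y$, a function $\psi\in C_c^\infty$, depending only on $d$ and $\kappa$, such that:*

1. *$\hat\psi(\zeta)\ne0$ whenever $|\zeta|\le2^{h_0}$ and $\zeta_y\ne0$;*
2. *for every model independent of $y$, the equation $\bar L^*\varphi=\psi$ has a smooth solution such that $\varphi/C$ is a molecule.*

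*Proof.* For a model,
$$
\bar L^*\varphi=-\bar a^0(x)\varphi_t-\sum_iD_i(\bar a^{ii}D_i\varphi)-2\sum_{i<j}D_i(\bar a^{ij}D_j\varphi).
$$
This is a backward uniformly parabolic operator in divergence form. The De Giorgi–Nash–Moser estimate gives
$$
|\Phi(z')-\Phi(z)|\le C\Big(\frac{|z'-z|}r\Big)^\mu\sup_{Q_{2r}(z)}\big(|\Phi|+r^2|\bar L^*\Phi|\big),\qquad|z'-z|\le r, \tag{4.2}
$$
with $C,\mu$ depending only on $d,\kappa$. The time-independent factor $\bar a^0$ is handled by taking $\bar a^0dx$ as the reference measure; see [LS]. The inhomogeneous term is handled, as usual, by the maximum principle.

Choose $\Psi\in C_c^\infty(Q_1)$ with $\hat\Psi\ne0$ on $|\zeta|\le2^{h_0}$. Let $\Phi$ be the bounded solution of $\bar L^*\Phi=\Psi$ that vanishes for $t\ge1$. By the maximum principle, $|\Phi|\le C$.

Let $\tau$ be the difference operator with step $4^{-h_0}$ in the variable $y$. It commutes with $\bar L^*$, so $\bar L^*\tau^l\Phi=\tau^l\Psi$, which is supported in $Q_{l+1}$.

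Suppose that $|\tau^l\Phi(z)|\le C_l(1+|z|)^{-l\mu}$. Apply (4.2) with $r=|z|/4$ if $|z|\ge4(l+2)$, and with $r=1$ otherwise. This gives
$$
|\tau^l\Phi(z+z')-\tau^l\Phi(z)|\le C_{l+1}|z'|^\mu(1+|z|)^{-(l+1)\mu},\qquad|z'|\le1 .
$$
In particular, the assumed bound holds with $l+1$ in place of $l$. By induction, both bounds hold for every $l$.

Fix $l$ with $(l-1)\mu\ge4\nu$, and put $\varphi=\tau^l\Phi$ and $\psi=\tau^l\Psi$. Since $\tau^{l-1}\Phi$ is integrable, $\int\varphi=0$. Property 1 follows from $\hat\psi=(e^{i4^{-h_0}\zeta_y}-1)^l\hat\Psi$. $\square$

**Lemma 7.** *Let $\mathbf a$ satisfy $C(\delta,1)$ with $\delta>0$ small in terms of $d,\kappa$. There are functions $\tilde\beta_J$, $J\ge0$, satisfying*
$$
\sum_J\|\tilde\beta_JP_JF\|_w^2\le C\delta^{1/2}\|F\|_w^2\qquad(w\in A_2),
$$
*such that for each $J$ and $z$ there is a model $\bar{\mathbf a}$ with*
$$
|\bar{\mathbf a}-S_J\mathbf a|(z')\le C(1+2^J|z'-z|)^{\nu+3}\tilde\beta_J(z). \tag{4.3}
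$$
*Constant entries of $\mathbf a$ are unchanged in $\bar{\mathbf a}$.*

*Proof.* Let $\beta_J^{\gamma,v}$ be associated by Lemma 3 with the sequence $\Theta_J^va^\gamma$. This sequence is $\delta$-Carleson for $v\succeq\ell(\gamma)$, and $C$-Carleson for every variable $v$ by (2.1). So
$$
\tilde\beta_J=\sum_\gamma\Big(\sum_{v\succeq\ell(\gamma)}\beta_J^{\gamma,v}+\delta^{1/4}\sum_v\beta_J^{\gamma,v}\Big)
$$
satisfies the first assertion. By (3.1) and Lemma 3,
$$
|\partial_vS_Ja^\gamma(z')|\le C2^{Je_v}(1+2^J|z'-z|)^\nu\beta_J^{\gamma,v}(z). \tag{4.4}
$$

Different entries must be frozen in different variables. To preserve ellipticity, we first retract to a bounded window. Let $\theta:\mathbb R\to[-2,2]$ be smooth with bounded derivatives, with $|\theta(s)|\le|s|$, and with $\theta(s)=s$ for $|s|\le1$. Put $r=\delta^{-1/4}2^{-J}$ and
$$
\pi(z')_v=z_v+r^{e_v}\theta\big((z'_v-z_v)/r^{e_v}\big).
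$$
Obtain $\pi^\gamma(z')$ from $\pi(z')$ by replacing each coordinate $v\succeq\ell(\gamma)$ by $z_v$. Define $\bar a^\gamma=(S_Ja^\gamma)\circ\pi^\gamma$.

For $v\succeq\ell(\gamma)$ we have $|\partial_vS_Ja^\gamma|\le C\delta2^{Je_v}$ everywhere. Hence
$$
|\bar{\mathbf a}-(S_J\mathbf a)\circ\pi|\le C\delta(2^Jr)^2=C\delta^{1/2},
$$
and $\bar{\mathbf a}$ is a model when $\delta$ is small.

To prove (4.3), put $\sigma=1+2^J|z'-z|$ and move from $z'$ to $\pi^\gamma(z')$ one coordinate at a time. By (4.4), changing the coordinate $v$ changes $S_Ja^\gamma$ by at most $C\sigma^{\nu+2}\beta_J^{\gamma,v}(z)$. A coordinate $v\prec\ell(\gamma)$ changes only if $|z'-z|>r$, and in that case $1\le\delta^{1/4}\sigma$. $\square$

**Proposition 8.** *For each $\Lambda$ there are $\delta,C>0$, depending only on $d,\kappa,\Lambda$, such that $C(\delta,1)$ and $[w]_{A_2^*}\le\Lambda$ imply*
$$
\|\nabla^2u\|_w\le C(\|L_0u\|_w+\|u\|_w),\qquad u\in C_c^\infty .
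$$

*Proof.* Put
$$
\mathcal N^2=\sum_k16^k\|\Delta_ku\|_w^2,\qquad U_y=\sum_{\ell(\gamma)=y}\|\partial^\gamma u\|_w .
$$
Dividing by the symbol of the heat operator on each frequency annulus shows that $\mathcal N\simeq\|\nabla^2u\|_w+\|u\|_w$.

We claim that for each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all sufficiently small $\delta$,
$$
U_y\le\varepsilon\mathcal N+C_\varepsilon\Big(\|L_0u\|_w+\sum_{y'\succ y}U_{y'}\Big). \tag{4.5}
$$
Granting this, downward induction on $y$ gives $U_y\le\varepsilon\mathcal N+C'_\varepsilon\|L_0u\|_w$ for every $\varepsilon$, again for small $\delta$. Indeed, use (4.5) with $\varepsilon/2$ and the induction hypothesis with $\varepsilon/(2(d+1)C_{\varepsilon/2})$. Summing over $y$ and absorbing then proves the proposition.

To prove (4.5), fix $y$, take $\psi$ from Lemma 6, and put $T_ku(z)=\int u\,\psi_k(\cdot-z)$.

*Step 1: reduction to $T_ku$.* Let $\chi\in C_c^\infty(\mathbb R)$ equal 1 near 0, and write $\eta=2^{-ke_y}\zeta_y$. For $\ell(\gamma)=y$, split the multiplier of $\Delta_k\partial^\gamma$ using $\chi(\eta/\varepsilon)$ and $1-\chi(\eta/\varepsilon)$.

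The first part contains the one-dimensional multiplier $\eta\chi(\eta/\varepsilon)$, whose operator is dominated by $C\varepsilon M^*$. By Lemma 6, the second part divided by the multiplier of $T_k$ is $4^k$ times a dilate of one of two fixed $C_c^\infty$ functions. Thus
$$
\|\Delta_k\partial^\gamma u\|_w\le C\varepsilon4^k\|\Delta_ku\|_w+C_\varepsilon4^k\|T_ku\|_w,
$$
and so
$$
U_y\le C\varepsilon\mathcal N+C_\varepsilon\Big(\sum_k16^k\|T_ku\|_w^2\Big)^{1/2}. \tag{4.6}
$$

*Step 2: estimate of $T_ku$.* Replace each coefficient with $\ell(\gamma)\succ y$ by the corresponding coefficient of the heat operator. Call the result $\mathbf a_y$, with operator $L^y$. Its matrix is the direct sum of a principal submatrix of $a$ and an identity matrix. So $\mathbf a_y$ satisfies (1.1) and $C(\delta,1)$, and
$$
\|L^yu\|_w\le\|L_0u\|_w+C\sum_{y'\succ y}U_{y'} . \tag{4.7}
$$

Fix $n\ge h_1$. Given $k$ and $z$, put $J=k+n$ and let $\bar{\mathbf a}$ be the model that Lemma 7 provides for $\mathbf a_y$. It is independent of $y$. Apply Lemma 6 after translating and rescaling. We obtain $\varphi$ such that $\varphi/C$ is a molecule and
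$$
4^kT_ku(z)=\int\bar Lu\;\varphi_k(\cdot-z).
$$
Write
$$
\bar Lu=L^yu-\sum_\gamma E_J^\gamma+\sum_\gamma(\bar a^\gamma-S_Ja_y^\gamma)\partial^\gamma u,\qquad E_J^\gamma=(a_y^\gamma-S_Ja_y^\gamma)\partial^\gamma u .
$$
Use Lemma 4 for the first two terms. For the third, use (4.3) and $4\nu-(\nu+3)\ge2\nu$. This gives the pointwise bound
$$
4^k|T_ku|\le C\mathcal G_k(L^yu)+C\sum_\gamma\mathcal G_kE^\gamma_{k+n}+C_n\tilde\beta_{k+n}P_{k+n}(\nabla^2u).
$$

Write $\partial^\gamma u=\partial_{\ell(\gamma)}v$, where $v$ is $u$ or some $-D_iu$. Then $\mathcal N_v\le C\mathcal N$. Lemmas 5 and 7 yield
$$
\Big(\sum_k16^k\|T_ku\|_w^2\Big)^{1/2}\le C\|L^yu\|_w+\big(C2^{-\mu n/2}+C_n\delta^{1/4}\big)\mathcal N .
$$
Combine this with (4.6) and (4.7). Choosing first $n$ large and then $\delta$ small proves (4.5). $\square$

## 5. Proof of Theorem 1

After a dyadic dilation we may assume $R=1$. An inverse operator is *causal* if, for every $t_0$, data vanishing for $t<t_0$ give solutions vanishing for $t<t_0$.

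**Lemma 9.** *Consider either of the following settings:*

- *(A) condition $C(\delta,1)$, the space $Y=L_p$, and weights in $A_2^*$;*
- *(B) condition $H(\delta,1)$, the space $Y=X$, and weights in $A_2$.*

*Let $\Lambda$ be as in Lemma 1. Suppose that in space dimension $d+1$ the condition implies*
$$
\|\nabla^2u\|_w\le C(\|L_0u\|_w+\|Du\|_w+\|u\|_w),\qquad u\in C_c^\infty, \tag{5.1}
$$
*for all weights of characteristic at most $\Lambda$. Then in space dimension $d$ the condition implies that $L+\lambda a^0:W(Y)\to Y$ has a causal inverse for $\lambda\ge\lambda_0$. The number $\lambda_0$ and the norm of the inverse are bounded uniformly in the coefficients.*

*Proof.* We use Agmon's device, as in [K1]. Add a variable $x_{d+1}$, last in the order, with $a^{d+1,d+1}=a^0$ and zero mixed coefficients. This preserves both conditions. Extend $w$ independently of $x_{d+1}$, which preserves its characteristic.

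Apply (5.1) to the real and imaginary parts of $u(z)\chi(x_{d+1})e^{i\sqrt\lambda x_{d+1}}$, where $\chi$ is a cut-off equal to 1 on an interval. For large $\lambda$ the lower-order terms are absorbed, and
$$
\lambda\|u\|_w+\sqrt\lambda\|Du\|_w+\|\nabla^2u\|_w\le C\|(L+\lambda a^0)u\|_w .
$$
By Lemma 1 and density, this holds in $Y$ for all $u\in W(Y)$.

Both conditions hold along the segment from the heat operator to $L$. The operator $\partial_t-\Delta+\lambda$ maps the Schwartz class onto itself, so by the estimate it is invertible. Its inverse is causal. The method of continuity finishes the proof, since Neumann series preserve causality. $\square$

By Proposition 8, the conclusion of Lemma 9 holds in setting (A) for each $p$, once $\delta$ is small. It remains to prove (5.1) in setting (B), in every dimension.

Choose $1<p_0<s<2$ such that $[w]_{A_2}\le\Lambda$ implies a uniform bound for $[w]_{A_{2/s}}$. Take $p_1$ from Lemma 2, applied with the exponents $s$ and 2. Fix a finite increasing chain of exponents from $p_0$ to $p_1$ whose consecutive reciprocals differ by less than $1/\nu$. Take $\delta$ so small that (A) applies to all of them, with $\kappa^2$ in place of $\kappa$.

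Suppose first that $u$ is supported in a box of small radius $\varrho$. Put $F=|\nabla^2u|$ and $G=|L_0u|$. We verify the hypothesis of the last assertion of Lemma 2.

*Boxes of radius greater than $1/4$.* Take $F'=F$ and $F''=0$. By Hölder's inequality,
$$
\langle F\rangle_{1,Q}\le C\varrho^{\nu(1-1/s)}\langle F\rangle_{s,4Q}.
$$

*Boxes of radius at most $1/4$.* Rescale so that $4Q=Q_1$, and take $\bar{\mathbf a}$ from condition $H$. Put $\mathfrak m=1$ in the first alternative of that condition and $\mathfrak m=\bar a^{11}$ in the second.

In rotated coordinates, $\tilde{\mathbf a}=\bar{\mathbf a}/\mathfrak m$ satisfies $C(\delta,1)$, with $m=1$ in the second alternative. Mollification does not increase our seminorms. We may therefore take $\tilde{\mathbf a}$ smooth, with $\langle\mathbf a-\mathfrak m\tilde{\mathbf a}\rangle_{1,Q_1}\le2\delta$. Let $\tilde L$ be its operator, and put
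$$
v=e^{\lambda_0t}(\tilde L+\lambda_0\tilde a^0)^{-1}\big(e^{-\lambda_0t}1_{Q_1}\tilde Lu\big).
$$
By (A) and Hölder's inequality,
$$
\langle\nabla^2v\rangle_{p_0,Q_1}\le C\langle\tilde Lu\rangle_{p_0,Q_1}\le C\langle G\rangle_{s,Q_1}+C\delta^{1/p_0-1/s}\langle F\rangle_{s,Q_1}.
$$

The function $h=u-v$ solves $\tilde Lh=0$ in $Q_1$, so it is smooth there. We now follow [K1, Section 6]. Subtract an affine function of $x$. The parabolic Poincaré inequality [K1, Lemma 5.4] then gives
$$
\|h\|_{W^{1,2}_{p_0}(Q_1)}\le C\langle\nabla^2h\rangle_{p_0,Q_1}.
$$
If $r<r'$ are consecutive exponents of the chain, the parabolic Sobolev embedding bounds $h$ and $Dh$ in $L_{r'}$ by the $W^{1,2}_r$ norm of $h$. Applying (A) to a cut-off of $h$ bounds its $W^{1,2}_{r'}$ norm on a smaller box. After finitely many steps,
$$
\langle\nabla^2h\rangle_{p_1,Q_{1/4}}\le C\langle\nabla^2h\rangle_{p_0,Q_1}\le C\langle F+G\rangle_{s,Q_1}.
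$$
Take $F'=|\nabla^2v|$ and $F''=|\nabla^2h|$.

The constants above do not increase when $\delta$ and $\varrho$ decrease. So for small $\delta$ and $\varrho$, Lemma 2 gives $\|\nabla^2u\|_w\le C\|L_0u\|_w$. A partition of unity gives (5.1) for general $u$.

By Lemma 9, $L+\lambda_0a^0$ has a bounded causal inverse on $X$. The substitution $u=e^{\lambda_0t}v$, with a cut-off for $t>T$, gives existence and the estimate in Theorem 1. Causality gives uniqueness. $\square$

## 6. Proof of Theorem 2

We may enlarge $\mathcal M$ so that it is closed under translations, under the dilations $\bar a\mapsto\bar a(r^2t,rx)$ with $r\le1$, and under $\bar a\mapsto\bar a^{\mathsf T}(-t,x)$. The hypothesis is then preserved by dyadic magnification and by passing to the time-reversed adjoint. Assume $R=1$.

### 6.1. Approximation of solutions

The proof of the next lemma is a compactness argument in the spirit of Murat and Tartar's compensated compactness.

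**Lemma 10.** *For each $p_1<\infty$ there is $N$, and for each $\varepsilon>0$ there is $\delta>0$, with the following property. Suppose that $Q_1$ satisfies (1.2) or (1.3), that $\mathcal L_0h=0$ in $Q_1$, and that $\langle Dh\rangle_{2,Q_1}\le1$. Then there is $V$ with*
$$
\langle Dh-V\rangle_{2,Q_{1/4}}\le\varepsilon,\qquad\langle V\rangle_{p_1,Q_{1/4}}\le N.
$$

*Proof.* Under (1.3), solve $\bar h_t=\operatorname{div}(\bar aD\bar h)$ in $Q_{1/2}$ with $\bar h=h$ on the parabolic boundary. The energy inequality and the higher integrability of $Dh$ [GS] give
$$
\|Dh-D\bar h\|_{L_2(Q_{1/2})}\le C\|(a-\bar a)Dh\|_{L_2(Q_{1/2})}\le C\delta^\theta
$$
for some $\theta>0$. Take $V=D\bar h$.

Under (1.2), consider sequences $a_n,h_n$ with $\delta_n\to0$. It suffices to show that a subsequence of $Dh_n$ converges in $L_2(Q_{1/4})$ to a function bounded by $C(d,\kappa)$.

Subtract from each $h_n$ its mean. By the Poincaré inequality [K1, Lemma 7.2] and the Aubin–Lions lemma, we may assume that $h_n\to h$ and $Dh_n\rightharpoonup Dh$ in $L_2(Q_1)$. We may also assume that $a_n\to\bar a$ weak-$*$ in $L_\infty(\mathbb R^{1+d})$.

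By (1.2), $D\Gamma*\bar a=0$ on $Q_1$, and hence everywhere by analyticity. Since $\hat\Gamma$ has no zeros, $\bar a=\bar a(t)$.

*Step 1: the divergences tend to zero in a dual norm.* Let $\sigma_n$ be a component of $\operatorname{div}a_n$ or $\operatorname{div}a_n^{\mathsf T}$, and put $\|v\|_E^2=\sum_j4^j\|\Delta_jv\|_2^2$. We claim that
$$
\sup\big\{|\langle\sigma_n,v\rangle|:\ \|v\|_E\le1,\ \operatorname{supp}v\subset Q_{3/4}\big\}\to0 . \tag{6.1}
$$
By (3.1), $\Delta_jv=\Gamma_j*v_j$ with $v_j=K_j*v$ and $\|v_j\|_2\le C\|\Delta_jv\|_2$. Outside $Q_1$ we have $|v_j|\le C4^{-j}\omega$. Split each integral in
$$
\langle\sigma_n,v\rangle=\sum_j\int(\Gamma_j*\sigma_n)v_j
$$
into its parts inside and outside $Q_1$. By (1.2),
$$
|\langle\sigma_n,v\rangle|\le C\delta_n+C\sum_j4^{-j}\int|\Gamma_j*\sigma_n|\,\omega .
$$
The functions $\Gamma_j*\sigma_n$ are bounded by $C2^j$. They tend to zero pointwise, because $\bar a$ is independent of $x$. Dominated convergence proves (6.1).

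We also note that, by Plancherel's theorem,
$$
\|v\|_E\le C\big(\|v\|_{L_2(H^1)}+\|v_t\|_{L_2(H^{-1})}\big).
$$

*Step 2: the limit equation.* For $\chi\in C_c^\infty(Q_{3/4})$, the functions $\chi h_n$ are bounded in $E$. By (6.1),
$$
\int\chi a_n^{ij}D_jh_n=\int a_n^{ij}D_j(\chi h_n)-\int a_n^{ij}h_nD_j\chi\ \longrightarrow\ -\int\bar a^{ij}hD_j\chi=\int\chi\bar a^{ij}D_jh .
$$
Thus $h_t=\bar a^{ij}(t)D_{ij}h$ in $Q_{3/4}$. By the interior estimates for this equation [K1, Sections 5 and 7], all $D^\alpha h$ and $D^\alpha h_t$ are locally bounded, and $|Dh|\le C(d,\kappa)$ on $Q_{1/4}$.

*Step 3: strong convergence.* The difference $u_n=h_n-h$ solves
$$
\partial_tu_n-\operatorname{div}(a_nDu_n)=\operatorname{div}\big((a_n-\bar a)Dh\big).
$$
Test with $\chi^2u_n$. Since $u_n\to0$ in $L_2$,
$$
\kappa\int\chi^2|Du_n|^2\le o(1)-\int(a_n-\bar a)^{ij}D_i\big(\chi^2u_nD_jh\big).
$$
The term containing $\bar a(t)$ vanishes. The term containing $a_n$ tends to zero by (6.1), because $\chi^2u_nD_jh$ is bounded in $E$. $\square$

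### 6.2. Solvability

For $f,g\in L_2$, let $u$ be the energy solution of $\mathcal L_0u+u=\operatorname{div}f+g$ on $\mathbb R^{1+d}$. Put $\mathcal T(f,g)=(u,Du)$. This operator is causal. To estimate it, we may take $f,g$ bounded with compact support.

*Step 1: unweighted bounds.* Let $p>2$. Testing with $|u|^{p-2}u$ gives $\|u\|_p\le C(\|f\|_p+\|g\|_p)$. We apply Lemma 2 with $s=2$, $w=1$, $F=|Du|$ and $G=|f|+|g|+|u|$.

If $Q$ has radius greater than $1/4$, take $F'=F$ and $F''=0$, and use Caccioppoli's inequality.

Otherwise solve $\mathcal L_0v=\operatorname{div}f+g-u$ in $4Q$ with zero data on the parabolic boundary. Then $\langle Dv\rangle_{2,4Q}\le C\langle G\rangle_{2,4Q}$. Apply Lemma 10, rescaled, to $h=u-v$. Take $F'=|Dv|+|Dh-V|$ and $F''=|V|$.

Thus $\mathcal T$ is bounded on $L_p$ for small $\delta$. By duality and interpolation, it is bounded for any prescribed compact range of exponents in $(1,\infty)$, once $\delta$ is small.

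*Step 2: a reverse Hölder inequality.* Fix $1<s<2<p_1$, and let Step 1 apply to the range $[s,p_1]$. If $\mathcal L_0h=g$ in $Q_2$ with $g$ bounded, we claim that
$$
\langle Dh\rangle_{p_1,Q_1}\le C\big(\langle Dh\rangle_{s,Q_2}+\sup_{Q_2}|g|\big). \tag{6.2}
$$
After subtracting the mean of $h$, the Poincaré inequality and Moser's local bound control $\sup_{Q_{3/2}}|h|$ by the right side of (6.2).

For a cut-off $\chi$ supported in $Q_{3/2}$,
$$
(\mathcal L_0+1)(\chi h)=\operatorname{div}f_1+g_1,\qquad |f_1|\le C|h|,\quad |g_1|\le C(|Dh|+|h|+|g|),
$$
with $f_1,g_1$ supported in $\operatorname{supp}\chi$. Put $v=(\partial_t-\Delta+1)^{-1}g_1$. By Young's inequality, $\|Dv\|_{r'}\le C\|g_1\|_r$ whenever $0\le1/r-1/r'<1/\nu$. Moreover,
$$
(\mathcal L_0+1)(\chi h-v)=\operatorname{div}\big(f_1+(a-I)Dv\big).
$$
Step 1 therefore improves a bound for $Dh$ in $L_r$ to a bound in $L_{r'}$ on a smaller box. Finitely many repetitions prove (6.2).

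Now let $\mathcal L_0h+h=0$ in $4Q$, where $Q$ has any dyadic radius. Then
$$
\big\langle|h|+|Dh|\big\rangle_{p_1,Q}\le C\big\langle|h|+|Dh|\big\rangle_{s,4Q}. \tag{6.3}
$$
Indeed, $|h|$ is a subsolution for $\mathcal L_0$, so $\sup_{3Q}|h|\le C\langle h\rangle_{s,4Q}$. For radius at most 1, rescale (6.2). For larger radius, cover $Q$ by unit boxes and use (6.2) and Caccioppoli's inequality on each.

*Step 3: weights.* Let $[w]_{A_2}\le\Lambda$, and choose $s,p_1$ as in Section 5. Put $F=|\mathcal T(f,g)|$ and $G=|f|+|g|$. On a box $Q$ take
$$
F'=|\mathcal T(1_{4Q}(f,g))|,\qquad F''=|\mathcal T(1_{(4Q)^c}(f,g))| .
$$
The $L_s$ bound for $\mathcal T$ and (6.3) verify the hypotheses of Lemma 2. Hence $\mathcal T$ is bounded on $L_2(w)$. By Lemma 1, it extends to a bounded causal operator on $X$.

The same argument solves the adjoint equation in $X'$. Pairing with adjoint solutions, after cut-off and mollification, gives uniqueness in $\mathcal H(X)$.

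*Step 4: lower-order terms.* Apply the result to dyadic magnifications of $a$. For $\lambda=4^k\ge1$, the equation $\mathcal L_0u+\lambda u=\operatorname{div}f+g$ is uniquely solvable in $\mathcal H(X)$, and
$$
\sqrt\lambda\|u\|_X+\|Du\|_X\le C\big(\|f\|_X+\lambda^{-1/2}\|g\|_X\big),
$$
with $C$ independent of $k$. For large $k$, a Neumann series includes the lower-order terms and preserves causality. Multiplication by $e^{\lambda t}$ and cut-offs in $t$ give Theorem 2. $\square$

## 7. Proof of Theorem 3

We superpose oscillations in $t$ and $x$, as in the laminate constructions of [AFS, DL]. The additional point is to keep every Littlewood–Paley piece of the coefficient small.

Fix $\beta\in(2,p)$ and consider the cone
$$
\Sigma=\{re^{i(\pi/4+\theta)}:r>0,\ |\theta|<\pi/(2\beta)\}\subset\mathbb C .
$$
On $\Sigma$, the ratio $\operatorname{Im}Z/\operatorname{Re}Z=\tan(\pi/4+\theta)$ lies in $[\kappa,\kappa^{-1}]$ for some $\kappa=\kappa(\beta)$. Put $c(\theta)=\cos\beta\theta$ and $\rho(Z)=\eta rc(\theta)$, where $\eta>0$ is small.

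*Step 1: a martingale in the cone.* Let $\xi(\alpha)=\cos2\pi\alpha_1+i\cos2\pi\alpha_2$, with $\alpha$ uniform on the two-dimensional torus. Using independent copies of $\xi$, define
$$
Y_0=e^{i\pi/4},\qquad Y_{k+1}=Y_k+\rho(Y_k)\xi_k .
$$
For small $\eta$ this martingale stays in $\Sigma$. Let $\mathcal P$ be its transition operator. The moments $m_k=\mathbb E|Y_k|^p$ are nondecreasing.

The function $\Phi=r^pc(\theta)$ satisfies $\Delta\Phi=(p^2-\beta^2)r^{p-2}c$ and $|D^3\Phi|\le Cr^{p-3}$. By Taylor's formula, for small $\eta$,
$$
\mathcal P\Phi-\Phi\ge\tfrac14\rho^2\Delta\Phi-C\eta^3r^pc^3\ge c_1\eta^2r^pc^3 .
$$
In particular $\mathbb E\Phi(Y_k)\ge1$. Hölder's inequality then gives $\mathbb E[(r^pc^3)(Y_k)]\ge m_k^{-2}$. Summing over $k<n$,
$$
m_n\ge\mathbb E\Phi(Y_n)\ge c_1n\eta^2m_n^{-2}.
$$
Given $S\ge1$, take $n=\lceil S/\eta^2\rceil$. Then
$$
m_n\ge(c_1S)^{1/3}. \tag{7.1}
$$

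The angle is itself a Markov chain, with step
$$
\theta\mapsto F(\theta,\xi)=\theta+\arg\big(1+\eta c(\theta)e^{-i(\pi/4+\theta)}\xi\big).
$$
We have $|F-\theta|\le C\eta$ and $\partial_\theta F>0$. Since $\mathbb E\xi=0$, we also have $\mathbb E\,\partial_\theta F=1+O(\eta^2)$. So $\mathcal P$ multiplies Lipschitz constants in $\theta$ by at most $1+C\eta^2$. The functions
$$
f_k=\mathcal P^{\,n-k}\tan(\pi/4+\theta),\qquad0\le k\le n,
$$
therefore have Lipschitz constants at most $Ce^{CS}$.

*Step 2: realization by smooth functions.* Start with $u_0=(t+x^2/2)/\sqrt2$. Given $u_k$, put $Z_k=\partial_x^2u_k+i\partial_tu_k$ and
$$
u_{k+1}=u_k+\rho(Z_k)\Big(\frac{\sin2\pi\lambda^2t}{2\pi\lambda^2}-\frac{\cos2\pi\lambda x}{(2\pi\lambda)^2}\Big),
$$
where $\lambda=\lambda_k$ is a large integer. Each $Z_k$ is smooth and 1-periodic in both variables, and
$$
Z_{k+1}=Z_k+\rho(Z_k)\,\xi(\lambda x,\lambda^2t)+O(1/\lambda).
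$$
The implied constant may depend on the earlier choices. For large $\lambda$, the function $Z_{k+1}$ takes values in $\Sigma$.

For every smooth $H$ on $\Sigma$,
$$
H(Z_{k+1})=(\mathcal PH)(Z_k)+B(z;\lambda x,\lambda^2t)+O(1/\lambda), \tag{7.2}
$$
where
$$
B(z;\alpha)=H\big(Z_k+\rho(Z_k)\xi(\alpha)\big)-(\mathcal PH)(Z_k).
$$
This function has mean zero in $\alpha$. So the middle term of (7.2) tends to zero weak-$*$ as $\lambda\to\infty$.

Use (7.2) with $H=\mathcal P^{\,n-k-1}|\cdot|^p$, and choose the $\lambda_k$ successively large. We obtain
$$
\int_{[0,1]^2}|Z_n|^p\ge m_n-1,\qquad|u_n-u_0|+|\partial_x(u_n-u_0)|\le1 . \tag{7.3}
$$

*Step 3: the coefficient.* Put $a=\partial_tu_n/\partial_x^2u_n=f_n(Z_n)$. Use (7.2) with $H=f_{k+1}$. For large $\lambda_k$,
$$
a=\text{const}+\sum_{k<n}B_k+\mathcal E,\qquad\|B_k\|_\infty\le C\eta e^{CS},\qquad\|\mathcal E\|_\infty\le\eta ,
$$
where $B_k$ is the middle term of (7.2).

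For fixed $j$, we have $\|\Theta_j^yB_k\|_\infty\to0$ as $\lambda_k\to\infty$. This follows from weak-$*$ convergence, periodicity and equicontinuity. For fixed $\lambda_k$, the same norm tends to zero as $j\to\infty$, because $B_k$ is Lipschitz.

We can therefore choose the $\lambda_k$, together with integers $j_0<j_1<\dots<j_n$, so that $\|\Theta_j^yB_k\|_\infty\le\eta/n$ unless $j_k<j\le j_{k+1}$. It follows that
$$
\sup_{j\ge0}\|\Theta_j^ya\|_\infty\le C\eta e^{CS},\qquad y\in\{t,x\}.
$$

*Step 4: conclusion.* Let $u=\chi u_n$, where $\chi\in C_c^\infty((0,3)^2)$ equals 1 on $[1,2]^2$. Since $\partial_tu_n=a\,\partial_x^2u_n$, (7.1) and (7.3) give
$$
\|u_t-au_{xx}\|_p\le C,\qquad\|u_{xx}\|_p^p\ge c_2\big((c_1S)^{1/3}-1\big).
$$
Choose $S$ large in terms of $N$, and then $\eta$ small in terms of $S$ and $\delta$. This proves the first assertion.

Finally, let $s>2$. Then $\sum_j|\Theta_j^ya|^s\le\delta^{s-2}\sum_j|\Theta_j^ya|^2$. By (2.1), the seminorm defined with exponent $s$ is at most $C\delta^{1-2/s}$. It can thus be arbitrarily small while the constant in the estimate is arbitrarily large. $\square$

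## References

- [AFS] K. Astala, D. Faraco, L. Székelyhidi, Convex integration and the $L^p$ theory of elliptic equations, *Ann. Sc. Norm. Super. Pisa* 7 (2008).
- [B] J.-M. Bony, Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires, *Ann. Sci. École Norm. Sup.* 14 (1981).
- [CP] L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, *Comm. Pure Appl. Math.* 51 (1998).
- [D1] H. Dong, Solvability of second-order equations with hierarchically partially BMO coefficients, *Trans. Amer. Math. Soc.* 364 (2012); arXiv:1009.5657.
- [D2] H. Dong, Parabolic equations with variably partially VMO coefficients, arXiv:0811.4124.
- [D3] H. Dong, Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients, arXiv:2006.03966.
- [DK1] H. Dong, D. Kim, Parabolic and elliptic systems in divergence form with variably partially BMO coefficients, *SIAM J. Math. Anal.* 43 (2011); arXiv:0902.0390.
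- [DK2] H. Dong, D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, *Trans. Amer. Math. Soc.* 370 (2018); arXiv:1603.07844.
- [DL] H. Dong, Z. Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.
- [GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
- [GS] M. Giaquinta, M. Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, *Math. Z.* 179 (1982).
- [KK] D. Kim, N. V. Krylov, Parabolic equations with measurable coefficients, *Potential Anal.* 26 (2007).
- [K1] N. V. Krylov, Parabolic equations with VMO coefficients in spaces with mixed norms, arXiv:math/0610955 (whose numbering we use); *J. Funct. Anal.* 250 (2007).
- [K2] N. V. Krylov, Second-order elliptic equations with variably partially VMO coefficients, *J. Funct. Anal.* 257 (2009).
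- [K3] N. V. Krylov, On parabolic equations in one space dimension, *Comm. Partial Differential Equations* 41 (2016).
- [LS] J. Lierl, L. Saloff-Coste, Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms, *J. Math. Pures Appl.* 140 (2020); arXiv:1205.6493.
- [Sh] Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, *Ann. Inst. Fourier* 55 (2005).
- [St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
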